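\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cat}{\mathbin{\#}}

\title{Lagrangian pseudo-isotopy implies stable Hamiltonian isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a stable form of the conjecture of Biran and Cornea on exact Lagrangian cobordisms. If a Lagrangian cobordism $W$, in any symplectic manifold, is diffeomorphic to a product, then $W\times T^2$ is Hamiltonian isotopic to a Lagrangian suspension. It follows that a Lagrangian cobordism becomes a suspension after multiplication by some torus if and only if it is an h-cobordism. The Hofer distance between the stabilized ends is at most a universal constant times the shadow of $W$.
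\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold, and give $M\times T^*\R$ the form $\omega+dx\wedge dy$. We study the following relation, which goes back to Arnold \cite{Ar}.

\begin{definition}
Let $L_0,L_1\subset M$ be closed Lagrangian submanifolds. A \emph{Lagrangian cobordism} $(W;L_0,L_1)$ is a Lagrangian submanifold $W\subset M\times T^*\R$ which is compact over some interval $I=[x_0,x_1]$, equals $L_0\times\{y=0\}$ over $x\le x_0$, and equals $L_1\times\{y=0\}$ over $x\ge x_1$. It is an \emph{h-cobordism} if both ends include as homotopy equivalences. It is a \emph{pseudo-isotopy} if the part over $I$ is diffeomorphic, as a cobordism, to $L_0\times[0,1]$.
\end{definition}

The basic example comes from a Hamiltonian isotopy $\psi_t$ of $M$ whose Hamiltonian $H_t$ vanishes for large $|t|$. It is the \emph{Lagrangian suspension}
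\[
\{(\psi_x(l),\,x,\,H_x(\psi_x(l))) : l\in L_0,\ x\in\R\}.
\]
Biran and Cornea asked whether the exact setting contains any other example; see \cite{Su} and \cite{BC2}.

\begin{conjecture}[Biran--Cornea]
Every exact Lagrangian cobordism can be carried onto a suspension by a Hamiltonian isotopy.
\end{conjecture}

The published evidence is of two kinds. The first is Floer theoretic: the two ends have the same Floer homology \cite{BC}. The second concerns the smooth type of $W$. Tanaka \cite{Ta} showed that exact cobordisms in simply connected cotangent bundles are h-cobordisms. Su\'arez \cite{Su} showed, by computing a Whitehead torsion, that an exact spin cobordism of dimension at least six is a pseudo-isotopy when both ends carry its fundamental group. (In the form quoted in \cite{BS}, this theorem also assumes that the Maslov class vanishes.) Barraud and Su\'arez \cite{BS} proved that the maps $\pi_1L_i\to\pi_1W$ are always onto, and extended the h-cobordism statement to weakly exact cobordisms.

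None of these results produces a Hamiltonian isotopy. We show that smooth triviality does produce one, after stabilization. Let $T^k$ denote the zero section of $T^*T^k$. Then $W\times T^k$ is a Lagrangian cobordism between $L_0\times T^k$ and $L_1\times T^k$, which are Lagrangians of $M\times T^*T^k$. All Hamiltonian isotopies of cobordisms below have compact support, so they fix the ends.

\begin{maintheorem}
Let $(W;L_0,L_1)$ be a Lagrangian cobordism in an arbitrary symplectic manifold.
\begin{enumerate}
\item If $W$ is a pseudo-isotopy, then $W\times T^2$ is Hamiltonian isotopic to a Lagrangian suspension. In particular $L_0\times T^2$ and $L_1\times T^2$ are Hamiltonian isotopic.
\item There is a $k$ for which $W\times T^k$ is Hamiltonian isotopic to a suspension if and only if $W$ is an h-cobordism. One can then take $k=2+\max\{1,\,6-\dim W\}$.
\end{enumerate}
\end{maintheorem}

No exactness, monotonicity or tameness is assumed. Part (1) applies to every cobordism covered by the theorem of Su\'arez. Together with \cite{BS}, part (2) determines exactly when the stabilized conjecture holds for a spin cobordism.

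\begin{corollary}\label{cor:exact}
Let $M$ be tame, and let $(W;L_0,L_1)$ be a connected, exact or weakly exact, spin Lagrangian cobordism with connected ends. Then $W\times T^k$ is Hamiltonian isotopic to a suspension for some $k$ if and only if both maps $\pi_1L_i\to\pi_1W$ are injective. This is always the case if the ends are simply connected, or if $W$ is exact and $M$ is the cotangent bundle of a closed manifold.
\end{corollary}

The construction is quantitative. The \emph{shadow} $\mathcal S(W)$ of Cornea and Shelukhin \cite{CS} is the area of the projection of $W$ to the plane, with the bounded complementary regions filled in. The shadow of a suspension is at most the Hofer length of the isotopy. We obtain a stable converse, for the Lagrangian Hofer distance $d_H$ of \cite{Che}.

\begin{theorem}\label{thm:hofer}
There is a constant $C$, independent of $M$ and of its dimension, such that every Lagrangian pseudo-isotopy satisfies
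\[
d_H(L_0\times T^2,\,L_1\times T^2)\le C\,\mathcal S(W).
\]
The same holds for h-cobordisms, with $T^k$ in place of $T^2$ and $k$ as in the Main Theorem.
\end{theorem}

A third relation between exact Lagrangians is Legendrian isotopy of their lifts to $M\times\R$. It appears, for example, in a weak form of the nearby Lagrangian conjecture \cite{AIS}. After stabilization the three relations agree.

\begin{corollary}\label{cor:leg}
Let $L_0,L_1$ be closed connected exact Lagrangians in a complete Liouville manifold. The following statements, each required for some $k$, are equivalent.
\begin{enumerate}
\item[(a)] $L_0\times T^k$ and $L_1\times T^k$ are Hamiltonian isotopic.
\item[(b)] Their Legendrian lifts are Legendrian isotopic.
\item[(c)] They are the ends of a Lagrangian h-cobordism.
\end{enumerate}
\end{corollary}

We make no claim about the Main Theorem with $k=0$ or $k=1$, and we do not try to optimize $C$.

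The proof uses no holomorphic curves, and the two circles play different roles. A pseudo-isotopy $W$ carries a function without critical points, so it has a disjoint parallel copy. The trivial cobordism can therefore be isotoped to a finger which runs along $W$ and returns along this copy. If the returning strand could be lifted clear of $W$, the finger would become the concatenation of $W$ with another cobordism. Lifting makes the two strands cross, and the first circle removes the crossings. This shows that $W\times S^1$ is invertible. The second circle turns an invertible cobordism into a suspension.

Several ingredients have precedents. Pushing a Lagrangian off itself along a Hamiltonian flow is a standard device; see \cite{LS,EP}. Separating sheets by the momentum of a suspension goes back at least to \cite{EG,Cha}. A steep rescaling of this kind is also used in the recent counterexample to the nearby Lagrangian conjecture \cite{OA}. The use of the second circle is modelled on the classical fact that the ends of an invertible smooth cobordism become diffeomorphic after multiplication by $S^1$. See \cite{St} for invertible cobordisms, and \cite{Co} for an application of them to symplectizations.

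Section \ref{sec:prelim} sets up exact families, concatenation and walls. Section \ref{sec:invert} constructs the inverse, and Section \ref{sec:susp} constructs the suspension. The statements above are deduced in Section \ref{sec:proofs}. Section \ref{sec:ext} extends part (1) of the Main Theorem to families and to non-compact ends.

\section{Exact families, concatenation and walls}\label{sec:prelim}

This section collects the elementary operations used later. A cotangent bundle $T^*B$ carries the form $-d\vartheta$, where $\vartheta=\sum y_i\,dx_i$. On a symplectic manifold $(X,\Omega)$, Hamiltonian vector fields are defined by $\iota_{X_H}\Omega=-dH$. Thus on $T^*\R$ the flow of $f(x)$ is $(x,y+tf'(x))$, and the flow of $g(y)$ is $(x-tg'(y),y)$.

\subsection{Exact families}

\begin{definition}
An \emph{exact family} in $X$ with base $B$ is a smooth map $i\colon N\times B\to X$ together with a one-form $\alpha$ on $N\times B$, such that each $i(\cdot,b)$ is a Lagrangian immersion, $\alpha$ vanishes on vectors tangent to $N$, and $i^*\Omega=d\alpha$. We regard $\alpha(n,b)$ as an element of $T_b^*B$. The \emph{trace} of the family is the map
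\[
N\times B\longrightarrow X\times T^*B,\qquad (n,b)\longmapsto (i(n,b),\alpha(n,b)).
\]
\end{definition}

The trace is a Lagrangian immersion. It is injective if and only if
\begin{equation}\label{eq:emb}
\alpha(n,b)\ne\alpha(n',b)\quad\text{whenever } n\neq n' \text{ and } i(n,b)=i(n',b).
\end{equation}

Suppose that $B=[0,1]$, so that $\alpha=H_\tau\,d\tau$. We call the family an \emph{exact isotopy} if each member is a proper embedding and, outside a compact subset of $N$, the family is stationary and $H$ vanishes. Extending $H$ to $X$ shows that the images are then related by a compactly supported Hamiltonian isotopy. We write $\Lambda\simeq\Lambda'$ when two Lagrangians are so related. The \emph{length} of an exact isotopy is $\int(\max_N H_\tau-\min_N H_\tau)\,d\tau$. For closed $N$ it bounds the Hofer distance between the end points.

We always parametrize exact isotopies so that they are stationary, with $H=0$, near their end points. They can then be concatenated and extended over $\R$. The suspensions are precisely the traces over $\R$ of exact isotopies of closed Lagrangians.

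\begin{lemma}\label{lem:families}
\begin{enumerate}
\item Let $(i,\alpha)$ be an exact family over $B$ and let $\beta_\tau\colon\Sigma\to B$ be a smooth homotopy. The traces of the pulled back families $\beta_\tau^*(i,\alpha)$ form an exact family in $X\times T^*\Sigma$, with $H_\tau=\alpha(\partial_\tau\beta_\tau)$.
\item Suppose that $N$ has no compact component. If two exact isotopies of $N$ are homotopic through exact isotopies, with fixed end points and with supports in a fixed compact set, then their traces over $\R$ are related by $\simeq$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write the pullback of $\alpha$ to $N\times\Sigma\times[0,1]$ as $\alpha_\Sigma+H_\tau\,d\tau$. The family of traces pulls $\Omega-d\vartheta$ back to $d(\alpha_\Sigma+H_\tau d\tau)-d\alpha_\Sigma=d(H_\tau d\tau)$.

For (2), the traces form a compactly supported isotopy of Lagrangian submanifolds diffeomorphic to $N\times\R$. Its flux lies in $H^1_c(N\times\R;\R)\cong H^0_c(N;\R)=0$.
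\end{proof}

\subsection{Concatenation}\label{sub:concat}

Let $P$ be a symplectic manifold and $\Sigma$ a manifold. A diffeomorphism of $\Sigma$ lifts to a symplectomorphism of $P\times T^*\Sigma$. The lift of a diffeotopy is Hamiltonian, with a Hamiltonian that is linear in the fibres of $T^*\Sigma$.

For $\Sigma=\R$ this Hamiltonian vanishes on the ends of any cobordism. So, up to $\simeq$, we may slide and compress the non-cylindrical part of a cobordism along $\R$. Given cobordisms $(V;K_0,K_1)$ and $(V';K_1,K_2)$, we may therefore place $V'$ to the right of $V$ and glue. This gives a cobordism $V\cat V'$, well defined up to $\simeq$. The operation is associative, and the trivial cobordisms $\one_K=K\times\R$ are units.

\begin{definition}
A cobordism $(V;K_0,K_1)$ is \emph{invertible} if there is a cobordism $(V';K_1,K_0)$ with $V\cat V'\simeq\one_{K_0}$ and $V'\cat V\simeq\one_{K_1}$.
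\end{definition}

It is enough to find an inverse on each side. Indeed, if $V\cat V'\simeq \one_{K_0}$ and $V''\cat V\simeq \one_{K_1}$, then
\begin{equation}\label{eq:twosided}
V'\cat V\simeq V''\cat V\cat V'\cat V\simeq V''\cat V\simeq \one_{K_1}.
\end{equation}

Supports of isotopies can be \emph{compressed}. Suppose that two cobordisms are cylindrical outside a compact interval $I$ and are joined by an exact isotopy, and let $J$ be an open interval containing $I$. Conjugate the isotopy by the lift of a diffeomorphism of $\R$ which fixes $I$ pointwise and maps the support into $J$. The new isotopy is supported over $J$. It has the same end points, the same length and the same homotopy class.

\subsection{Walls}

Let $(V;K_0,K_1)$ be cylindrical outside a compact subset of $(0,1)$, and let $\Sigma$ be a surface. A \emph{band} is a proper embedding of $C\times[0,1]$ in $\Sigma$, where $C$ is a one-manifold without boundary. Let $c$ be the projection of the band to $[0,1]$. The \emph{$V$-wall} along the band is the Lagrangian
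\[
\{(p,\sigma,y\,dc(\sigma)) : (p,c(\sigma),y)\in V\}\subset P\times T^*\Sigma.
\]
Near the two sides of the band it is the product of $K_0$, respectively $K_1$, with the zero section, and we extend it by these products.

Lifts of diffeomorphisms of $\Sigma$ take walls to walls. The product $V\times S^1$ is the wall along the band $S^1\times[0,1]$ in the cylinder $S^1\times\R$. The trace of the isotopy which slides $V$ along a line, through a distance $m(t)$ at time $t$, is also a wall. Its band coordinate is $c(\theta,t)=\theta-m(t)$.

\section{Inverting a Lagrangian pseudo-isotopy}\label{sec:invert}

In this section we show that a pseudo-isotopy becomes invertible after multiplication by one circle.

Call a cobordism \emph{normalized} if it is cylindrical outside a compact subset of $M\times Q$, where $Q=(0,1)\times(-1,1)$. Every cobordism can be normalized: compress it along $\R$, and divide both $\omega$ and the cotangent coordinates by a large constant. We call a quantity \emph{universal} if it depends neither on $M$ nor on the normalized cobordism.

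\begin{theorem}\label{thm:inverse}
Let $(W;L_0,L_1)$ be a Lagrangian pseudo-isotopy. There is a Lagrangian cobordism $(W';L_1,L_0)$ such that
\[
(W\cat W')\times S^1\simeq \one_{L_0}\times S^1 .
\]
If $W$ is normalized, the non-cylindrical part of $W'$ lies over a universal rectangle, and the isotopy has universally bounded length and is supported over a universal interval.
\end{theorem}

\begin{corollary}\label{cor:invertible}
If $W$ is a pseudo-isotopy, then $W\times S^1$ is invertible. If $W$ is normalized, the inverse and both isotopies satisfy universal bounds as in Theorem \ref{thm:inverse}.
\end{corollary}

\begin{proof}
The rotation $(x,y)\mapsto(1-x,-y)$ exchanges the two ends. Applying the theorem to the rotated cobordism gives an inverse on the other side. Now use \eqref{eq:twosided}. Besides the isotopies of the theorem, that argument only slides blocks of universally bounded height through universally bounded distances.
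\end{proof}

For the rest of the section $W$ is a normalized pseudo-isotopy, $L=L_0$, and $\Omega=\omega+dx\wedge dy$.

\subsection{The ribbon}

By uniqueness of collars there are diffeomorphisms $\psi\colon L\to L_1$ and $w\colon L\times\R\to W$ such that, for some $\epsilon>0$,
\[
w(l,u)=(l,u,0)\quad (u\le\epsilon),\qquad w(l,u)=(\psi(l),u,0)\quad(u\ge1-\epsilon).
\]
Choose a function $U$ on $M\times T^*\R$ such that $U(w(l,u))=u$ and $U-x$ has compact support in $M\times Q$. Its Hamiltonian flow $\varphi^v$ is complete. Set
\[
r(l,u,v)=\varphi^v(w(l,u)).
\]

\begin{lemma}\label{lem:ribbon}
For small $\delta\in(0,1)$, the map $r$ embeds $L\times[0,1]\times(-2\delta,2\delta)$ in $M\times[0,1]\times(-1,1)$. It satisfies $r^*\Omega=du\wedge dv$. It equals $(l,u,v)$ near $u=0$ and $(\psi(l),u,v)$ near $u=1$.
\end{lemma}

\begin{proof}
We have $\Omega(X_U,\partial_uw)=-1$. Since $W$ is Lagrangian, $X_U$ is nowhere tangent to $W$, and compactness gives the embedding. The maps $\varphi^v\circ w$ form an exact family with one-form $(U\circ r)\,dv=u\,dv$, so $r^*\Omega=du\wedge dv$. Near $x=0$ and $x=1$ we have $U=x$, so there the flow is vertical translation. In particular it preserves the region $0\le x\le1$.
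\end{proof}

\subsection{The finger}

We first fix some universal data. Let $b\colon\R\to[0,1]$ be a smooth function, equal to $1$ on $[-1,2]$ and supported in $(-2,3)$. Put $f(x)=3x\,b(x)$.

Let $s_*\colon S^1\to[0,1]$ be a smooth function, equal to $1$ near one point and to $0$ near another. Neither $\operatorname{supp}s_*$ nor $\operatorname{supp}(1-s_*)$ is the whole circle. So there are smooth functions $a_0,a_1\colon S^1\to\R$ with
\begin{equation}\label{eq:steep}
a_0'>3|s_*'|\ \text{ on }\operatorname{supp}s_*,\qquad
a_1'>3|s_*'|\ \text{ on }\operatorname{supp}(1-s_*).
\end{equation}
Put
\[
A=\max(|a_0|+|a_1|),\qquad R=3+\max|f'|+A\max|b'|.
\]

Let $E=[0,6]\times[-2R,2R]$, and consider the open planar domain
\[
\mathcal D=(\R^2\setminus E)\ \cup\ \big([0,1]\times(-2\delta,2\delta)\big)\ \cup\ \big((1,6)\times(-2R,2R)\big).
\]
It consists of the exterior of $E$, a thin neck, and a chamber reached through the neck. Define $j\colon L\times\mathcal D\to M\times T^*\R$ by $j(l,z)=(l,z)$ on the exterior, by $j=r$ on the neck, and by $j(l,z)=(\psi(l),z)$ on the chamber. By Lemma \ref{lem:ribbon}, $j$ is a smooth embedding and $j^*\Omega=dx\wedge dy$. Hence $j(L\times\Gamma)$ is Lagrangian for every embedded curve $\Gamma\subset\mathcal D$.

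Let $\Gamma\subset\mathcal D$ be a smooth embedded curve made of the following pieces, in this order (Figure \ref{fig:finger}).
\begin{enumerate}
\item The \emph{lower strand}: the ray $y=0$, $x\le4$.
\item An arc in $[4,5]\times[0,R]$ from $(4,0)$ to $(4,R)$.
\item The \emph{upper strand}: the graph of a function $\rho$ over $[-3,4]$, traversed to the left. Here $\delta\le\rho\le R$, with $\rho=\delta$ near $[0,1]$ and $\rho=R$ on $[-3,-1]\cup[2,4]$.
\item An arc in $[-4,-3]\times[R,3R]$ up to $(-3,3R)$, the segment $y=3R$ up to $x=7$, and a decreasing graph over $[7,8]$ down to the axis.
\item The axis for $x\ge8$, modified over $(9,10)$ by a multiple of a fixed bump function so that $\int_\Gamma y\,dx=0$.
\end{enumerate}
Set $F=j(L\times\Gamma)$. The part of $F$ given by the lower strand is $W\cap\{x\le4\}$.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=.72,yscale=.6]
\fill[gray!25] (0,-1) rectangle (1,1);
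\draw[dashed] (0,-1.6) rectangle (6,3);
\draw[thick,rounded corners=4pt] (-6.5,0)--(4.7,0)--(4.7,2)--(1.8,2)--(1.3,.3)--(-.3,.3)--(-.8,2)--(-3.7,2)--(-3.7,4)--(7.3,4)--(7.8,0)--(9,0)--(9.5,-1.4)--(10,0)--(11,0);
\node at (.5,-.55) {$Q$};
\node at (5.5,-1.1) {$E$};
\node[below] at (-4,0) {$L_0$};
\node[below] at (3,0) {$L_1$};
\node[above] at (2,4) {$L_0$};
\end{tikzpicture}
\caption{The curve $\Gamma$, not to scale. Over $Q$ the lower strand carries $W$ and the upper strand carries $\varphi^\delta(W)$.}\label{fig:finger}
\end{figure}

\begin{lemma}\label{lem:finger}
We have $\one_{L_0}\simeq F$, by an exact isotopy of universally bounded length and support.
\end{lemma}

\begin{proof}
Ignore the bump for a moment. Let $\Gamma^0$ be a graph which follows the axis up to $x=-6$, rises to height $3R$ over $[-6,-5]$, stays at that height, and agrees with $\Gamma$ from $(-3,3R)$ onwards. It avoids $E$, so $j(L\times\Gamma^0)=L_0\times\Gamma^0$.

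First move the axis linearly to $\Gamma^0$, and multiply the moving curve by $L_0$. Next observe that $\Gamma^0$ and $\Gamma$ cobound a disc in $\mathcal D$. Its part over $0\le x\le 1$ is the strip $0\le y\le\delta$ in the neck. Sweep $\Gamma^0$ monotonically across this disc to $\Gamma$, and apply $j$ to the product of the moving curve with $L$.

At each time, add the multiple of the bump which makes $\int y\,dx$ vanish. The flux of the moving curve is then a compactly supported one-form with integral zero. It has a compactly supported primitive, so we obtain an exact isotopy. In each of the two stages this primitive is monotone along the curve up to the bump, and then returns monotonically to zero. The length is therefore the total area swept out before the bump, which is universally bounded.
\end{proof}

\subsection{Crossing the strands}

For $(s,a)\in[0,1]\times[-A,A]$, let $F_{s,a}$ be the immersed Lagrangian obtained from $F$ by applying the map
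\[
(m,x,y)\longmapsto\big(m,\ x,\ y+sf'(x)+ab'(x)\big)
\]
to the upper strand only. This is smooth, because $f$ and $b$ vanish near the end points of that strand. The map is the composition of the commuting flows of $f$ and $b$. So $F_{s,a}$ is an exact family with
\begin{equation}\label{eq:alpha}
\alpha=f(x)\,ds+b(x)\,da\ \text{ on the upper strand},\qquad \alpha=0\ \text{ elsewhere}.
\end{equation}

\begin{lemma}\label{lem:double}
If $s=0$ or $s=1$, then $F_{s,a}$ is embedded. In general, each double point is an intersection of the upper strand with the lower strand over $0<x<1$.
\end{lemma}

\begin{proof}
The upper strand is moved by a diffeomorphism, so it remains embedded. Over $[-3,-1]\cup[2,4]$ its height lies between $3$ and $2R$, by the choice of $R$. Over $[-1,0]\cup[1,2]$ its height is $\rho+3s$, which lies between $\delta$ and $2R$. In these regions it meets nothing else.

Over $[0,1]$ the upper strand is $\varphi^\delta(W)$ translated vertically by $3s$, and it can meet only $W$. For $s=0$ it misses $W$ by Lemma \ref{lem:ribbon}. For $s=1$ it lies in $y>2$, while $W$ lies in $y<1$.
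\end{proof}

\begin{lemma}\label{lem:cross}
We have $F_{0,0}\times S^1\simeq F_{1,0}\times S^1$, by an exact isotopy of universally bounded length, supported over $-2\le x\le3$.
\end{lemma}

\begin{proof}
Pull the family back by a loop $\theta\mapsto(s(\theta),a(\theta))$ and take the trace in $M\times T^*\R\times T^*S^1$. At a double point of $F_{s,a}$ we have $b=1$ and $0<f<3$. By \eqref{eq:alpha}, the $T^*S^1$-momenta of the two sheets differ by $a'+fs'$. By \eqref{eq:emb} and Lemma \ref{lem:double}, the trace is embedded provided that
\begin{equation}\label{eq:good}
a'(\theta)>3|s'(\theta)|\quad\text{whenever } 0<s(\theta)<1 .
\end{equation}

Join the constant loops $(0,0)$ and $(1,0)$ by the piecewise linear path of loops
\[
(0,0)\to(0,a_0)\to(s_*,a_0)\to(s_*,a_1)\to(1,a_1)\to(1,0).
\]
Along it $|a|\le A$ and $|s'|\le|s_*'|$. We check \eqref{eq:good} on each segment.
\begin{itemize}
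\item On the first and the last segment the condition is empty.
\item On the second, $s>0$ implies $s_*>0$, and the first inequality in \eqref{eq:steep} applies.
\item On the third, $0<s_*<1$ implies both inequalities in \eqref{eq:steep}, and $a'$ is a convex combination of $a_0'$ and $a_1'$.
\item On the fourth, $s<1$ implies $s_*<1$, and the second inequality applies.
\end{itemize}
So all the traces are embedded. By Lemma \ref{lem:families}(1) they form an exact isotopy. Its Hamiltonian is $f\,\partial_\tau s+b\,\partial_\tau a$ on the upper strand and zero elsewhere, which gives the bounds. The trace of a constant loop $(s,a)$ is $F_{s,a}\times S^1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inverse}}

The Lagrangian $F_{1,0}$ contains $W\cap\{x\le4\}$, which lies in $y<1$. Every other point of $F_{1,0}$ satisfies either $x\ge4$, or $x\ge-4$ and $y\ge2$.

Choose a function $g(y)$ with $g=0$ for $y\le1$, with $g'\le0$ everywhere, and with $g'=-6$ for $y\ge2$. On $F_{1,0}$ this function has compact support and is universally bounded, and the same remains true along its flow. The flow thus gives an exact isotopy of $F_{1,0}$. It fixes $W\cap\{x\le4\}$, and at time one it has moved all the other points into $x\ge2$.

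The resulting cobordism coincides with $W$ over $x<2$. It is therefore of the form $W\cat W'$, and the non-cylindrical part of $W'$ lies over a universal rectangle. Lemmas \ref{lem:finger} and \ref{lem:cross} now give
\[
\one_{L_0}\times S^1\simeq F_{0,0}\times S^1\simeq F_{1,0}\times S^1\simeq (W\cat W')\times S^1,
\]
with the stated bounds. \qed

\section{Invertible cobordisms and suspensions}\label{sec:susp}

The result of this section holds for any invertible cobordism, in any symplectic manifold $P$.

\begin{theorem}\label{thm:susp}
If $(V;K_0,K_1)$ is invertible, then $V\times S^1$ is Hamiltonian isotopic to a suspension.
\end{theorem}

The idea is to create $V$ and its inverse on the circle, to carry $V$ around the circle, and to cancel the two on the other side. This gives an isotopy between the ends. A correction term is needed to identify its suspension with $V\times S^1$.

\subsection{Birth, death and a correction}

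In this section cobordisms are placed along a line with coordinate $\theta$, and $x$ is the time parameter of isotopies. Let $V'$ be an inverse of $V$. We assume that both are cylindrical outside a compact subset of $(0,1)$, and write $V_c$ and $V'_c$ for their translates over $[c,c+1]$. Note that $V$ has no compact component, since $V\cat V'$ is a cylinder.

After compressing supports as in Section \ref{sub:concat}, we have two exact isotopies:
\begin{itemize}
\item a \emph{birth} $\eta$, from $\one_{K_0}$ to $V_0\cat V_2'$, supported over $(-\frac12,\frac72)$;
\item a \emph{death} $\varepsilon$, from $V_2'\cat V_4$ to $\one_{K_1}$, supported over $(\frac32,\frac{11}2)$.
\end{itemize}
Starting from $V_4$, we can perform the birth and then the death:
\[
V_4\ \xrightarrow{\ \eta\ }\ V_0\cat V'_2\cat V_4\ \xrightarrow{\ \varepsilon\ }\ V_0 .
\]
Call this path $\eta\cdot\varepsilon$. Let $\sigma$ be the isotopy which simply slides $V_4$ to $V_0$, and let $\zeta$ be the loop $\sigma\cdot(\eta\cdot\varepsilon)^{-1}$ based at $V_4$. Compress $\zeta$ so that it is supported over $(\frac72,\frac{11}2)$.

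The path $\zeta\cdot\eta\cdot\varepsilon$ is homotopic to $\sigma$. The supports of $\zeta$ and $\eta$ are disjoint, so they may be performed in either order. Hence $\eta\cdot\zeta\cdot\varepsilon$ is also homotopic to $\sigma$.

\subsection{Two traces}

Let $Z\subset P\times T^*\R^2$ be the trace of $\eta\cdot\zeta\cdot\varepsilon$, timed as follows. It starts from $V_4$, performs $\eta$ for $x\in[0,1]$, pauses for $x\in[1,2]$, performs $\zeta$ for $x\in[2,3]$, and performs $\varepsilon$ for $x\in[3,4]$. By Lemma \ref{lem:families}(2), $Z$ is related by $\simeq$ to the trace of $\sigma$. The latter is a $V$-wall along a single band.

Now let $\theta\in S^1=\R/10\Z$. We define an exact isotopy from $K_0\times S^1$ to $K_1\times S^1$ in four steps.
\begin{enumerate}
\item For $x\in[0,1]$, perform $\eta$. This creates $V_0$ and $V_2'$.
\item For $x\in[1,2]$, slide $V_0$ to the left around the circle until it reaches $V_{-6}=V_4$.
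\item For $x\in[2,3]$, perform $\zeta$.
\item For $x\in[3,4]$, perform $\varepsilon$.
\end{enumerate}
Let $Y\subset P\times T^*(S^1\times\R)$ be the trace. It is a suspension, and we shall prove that $Y\simeq V\times S^1$.

In the $(\theta,x)$-plane consider the polygon
\[
\Delta=\big([-\tfrac12,\tfrac72]\times[0,1]\big)\cup\big([2,3]\times[1,3]\big)\cup\big([\tfrac72,\tfrac{11}2]\times[2,3]\big)\cup\big([\tfrac32,\tfrac{11}2]\times[3,4]\big).
\]
The four rectangles carry $\eta$, $V'$, $\zeta$ and $\varepsilon$ respectively (Figure \ref{fig:walls}). Their union is a disc, and it embeds in the cylinder. The following facts are immediate from the definitions.
\begin{itemize}
\item $Y$ and $Z$ coincide over a neighbourhood of $\Delta$.
\item Outside $\Delta$, the Lagrangian $Z$ is a $V$-wall along the two half-bands $[0,1]\times[1,\infty)$ and $[4,5]\times(-\infty,2]$.
\item Outside $\Delta$, the Lagrangian $Y$ is a $V$-wall along a single band. This band leaves $\Delta$ at $[0,1]\times\{1\}$, runs around the cylinder, and returns at $[4,5]\times\{2\}$.
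\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.6]
\foreach \o in {0,11}{
\begin{scope}[xshift=\o cm]
\draw[fill=gray!25] (-.5,0) rectangle (3.5,1);
\draw[fill=gray!25] (2,1) rectangle (3,3);
\draw[fill=gray!25] (3.5,2) rectangle (5.5,3);
\draw[fill=gray!25] (1.5,3) rectangle (5.5,4);
\node at (1.5,.5) {$\eta$};
\node at (2.5,2) {$V'$};
\node at (4.5,2.5) {$\zeta$};
\node at (3.5,3.5) {$\varepsilon$};
\node at (2,-.7) {$K_0$};
\node at (3.5,4.7) {$K_1$};
\end{scope}}
\draw[very thick] (.5,1)--(.5,5);
\draw[very thick] (4.5,-1)--(4.5,2);
\begin{scope}[xshift=11cm]
\draw[dashed] (-2,-1)--(-2,5);
\draw[dashed] (8,-1)--(8,5);
\draw[very thick,rounded corners=2pt] (.5,1)--(.5,1.25)--(-2,1.45);
\draw[very thick,rounded corners=2pt] (8,1.45)--(4.5,1.75)--(4.5,2);
\end{scope}
\end{tikzpicture}
\caption{The trace $Z$ over the plane (left) and the suspension $Y$ over the cylinder (right). The disc $\Delta$ is shaded, and thick lines are $V$-walls.}\label{fig:walls}
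\end{figure}

\subsection{Proof of Theorem \ref{thm:susp}}

Enlarge $\Delta$ slightly to a smooth disc $\Delta'$ whose boundary crosses each of the two half-bands in one transverse arc. Identify the closure of $\R^2\setminus\Delta'$ with $\partial\Delta'\times[0,\infty)$. We can do this so that each half-band becomes the product of an arc with $[0,\infty)$, and so that its band coordinate depends only on the first factor. Choose $\Delta'$ and $t_0>0$ so that $Y$ and $Z$ coincide over the open disc
\[
O=\Delta'\cup\big(\partial\Delta'\times[0,t_0)\big).
\]

We know that a compactly supported isotopy carries $Z$ to a wall along a single band. Let $h$ be a diffeomorphism of $\R^2$ which is the identity near $\Delta'$, changes only the second coordinate of $\partial\Delta'\times[0,\infty)$, and maps the support of this isotopy into $O$. The lift of $h$ preserves $Z$. Conjugating by it, we obtain an exact isotopy \emph{supported over $O$} which carries $Z$ to a wall along a single band.

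Apply this isotopy to $Y$. The result is a $V$-wall along an embedded annulus in the cylinder, because both inside and outside $O$ the wall consists of a single band. This annulus separates the end $x\ll0$, over which we have $K_0$, from the end $x\gg0$, over which we have $K_1$. Hence a compactly supported diffeotopy of the cylinder carries it to $S^1\times[0,1]$, and carries its band coordinate to $x$. The lift of the diffeotopy is an exact isotopy from our wall to $V\times S^1$. Therefore $Y\simeq V\times S^1$. \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of the Main Theorem}

Let $W$ be a pseudo-isotopy. By Corollary \ref{cor:invertible}, $V=W\times S^1$ is invertible. By Theorem \ref{thm:susp}, $V\times S^1=W\times T^2$ is Hamiltonian isotopic to a suspension. This proves (1).

For (2), let $W$ be an h-cobordism and put $n=\max\{1,6-\dim W\}$. Then $W\times T^n$ is an h-cobordism of dimension at least six. By the product formula \cite{KS}, multiplying by a manifold of Euler characteristic zero kills the Whitehead torsion. The s-cobordism theorem \cite{Ke} states that an h-cobordism of dimension at least six with zero torsion is a product. So $W\times T^n$ is a pseudo-isotopy, and (1) applies to it.

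Conversely, suppose that $W\times T^k$ is isotopic to a suspension. Then the inclusions $L_i\times T^k\to W\times T^k$ are homotopy equivalences. The inclusions $L_i\to W$ are retracts of these maps, so they are homotopy equivalences too. \qed

\subsection{Proof of Corollary \ref{cor:exact}}

By \cite[Theorem 1.6]{BS}, a weakly exact spin cobordism whose ends are $\pi_1$-injective is an h-cobordism. The converse is clear. By \cite[Corollary 1.5 and Remark 3]{BS}, every exact spin cobordism in the cotangent bundle of a closed manifold is an h-cobordism. Now apply part (2) of the Main Theorem. \qed

\subsection{Proof of Theorem \ref{thm:hofer}}

Multiplication by a torus does not change the shadow, so it suffices to treat a pseudo-isotopy. Fix $\epsilon>0$. Smooth the boundaries of the two unbounded complementary regions of the projection of $W$, pushing them slightly into these regions. We obtain a closed disc of area less than $\mathcal S(W)+\epsilon$. It contains the projection of the non-cylindrical part in its interior, and it meets each of the two horizontal rays in a segment.

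The disc and the rays cut the rest of the plane into two regions of infinite area. By Moser's method (see \cite{GS} for the non-compact case), there is an area preserving diffeomorphism of the plane which takes the disc to a rectangle $[0,1]\times[-h,h]$ and takes the rays into the axis. Here $2h<\mathcal S(W)+\epsilon$. The image of $W$ is a pseudo-isotopy with the same ends.

Divide $\omega$ and all cotangent coordinates by $h$. This normalizes the cobordism and divides all lengths by $h$. It therefore remains to bound $d_H(L_0\times T^2,L_1\times T^2)$ universally when $W$ is normalized.

Take $V=W\times S^1$ and perform steps (1), (2) and (4) in the construction of $Y$, omitting the loop $\zeta$. This is an exact isotopy from $L_0\times T^2$ to $L_1\times T^2$. The lengths of $\eta$ and $\varepsilon$ are universally bounded by Corollary \ref{cor:invertible}, since placing the inverse over a unit interval and compressing supports changes them by at most a universal amount. Step (2) slides a block with $|y|<1$ through a distance $6$, so its length is at most $12$. \qed

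\subsection{Proof of Corollary \ref{cor:leg}}

A Hamiltonian isotopy lifts to a Legendrian isotopy, so (a) implies (b). The Main Theorem shows that (c) implies (a). The remaining implication is the usual construction of a concordance from a Legendrian isotopy \cite{EG,Cha}, which we recall in the present setting.

Let $(P,d\lambda)$ be the stabilized Liouville manifold. A Legendrian isotopy is a map $i\colon N\times\R\to P$ together with a function $p$ on $N\times\R$ such that $i^*\lambda=dp+H\,dt$. The function $p$ takes different values on the two sheets at each double point of $i(\cdot,t)$. We take the isotopy to be stationary outside $[0,1]$, where it is embedded in $P$. The double points then form a compact set, so the differences $|p-p'|$ are bounded below on it.

Compose $i(\cdot,t)$ with the Liouville flow for time $q(t)$, where $q$ has compact support. The new map pulls $\lambda$ back to
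\[
e^q\,i^*\lambda=d(e^qp)+e^q(H-\dot q\,p)\,dt .
\]
It is thus an exact family with $\alpha=e^q(H-\dot q\,p)\,dt$. If $\dot q$ is large enough on $[0,1]$, condition \eqref{eq:emb} holds. The trace is then an embedded pseudo-isotopy with the required ends. \qed

\section{Families and non-compact ends}\label{sec:ext}

We record two extensions of part (1) of the Main Theorem. The first says that the obstruction to being a suspension disappears after stabilization for whole families at once.

\begin{proposition}
Let $W_p$ be a smooth family of pseudo-isotopies, indexed by a compact manifold and equipped with a smooth family of parametrizations $w_p\colon L\times\R\to W_p$. Then there are Hamiltonian isotopies from $W_p\times T^2$ to suspensions which depend smoothly on $p$.
\end{proposition}

\begin{proof}
The conditions on $U$ are convex, so we can choose $U_p$ smoothly by a partition of unity. By compactness, one normalization and one $\delta$ work for all $p$. The other choices in Section \ref{sec:invert} do not involve $p$. Every isotopy in \eqref{eq:twosided} and in Section \ref{sec:susp} is built from those of Section \ref{sec:invert} by reversal, concatenation, and lifts of diffeotopies that can be chosen independently of $p$.
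\end{proof}

The second extension applies, for instance, to Lagrangian fillings of a Legendrian submanifold. It also applies to Lagrangian cobordisms with any number of ends, regarded as Lagrangians in their own right.

\begin{proposition}
Let $L_0,L_1\subset M$ be properly embedded Lagrangians which agree outside a compact set. Let $W$ be a pseudo-isotopy between them which, together with its parametrization, is the trivial one outside a compact subset of $M$. Then a compactly supported Hamiltonian isotopy carries $W\times T^2$ to the suspension of a compactly supported isotopy from $L_0\times T^2$ to $L_1\times T^2$.
\end{proposition}

\begin{proof}
The construction of Section \ref{sec:invert} applies unchanged, except that the resulting isotopy $\Lambda_\tau$ from $\one_{L_0}\times S^1$ to $(W\cat W')\times S^1$ is not stationary at infinity in $M$. Outside a compact subset of $M$ it has the form $L_0\times C_\tau$. Here $C_\tau\subset T^*\R\times T^*S^1$ is the exact isotopy that the same construction gives when $M$ is a point and $W$ is the axis.

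The final $C_\tau$ is $\Gamma'\times S^1$, where the curve $\Gamma'$ agrees with the axis for $x<2$ and satisfies $\int_{\Gamma'}y\,dx=0$. Straighten $\Gamma'$ by a Hamiltonian isotopy of the plane supported in $x>\frac32$, and apply this isotopy to $W\cat W'$ as well. This changes only $W'$. We may therefore assume that $C_1=C_0$.

Extend $C_\tau$ to a compactly supported Hamiltonian isotopy $\chi_\tau$ of $T^*\R\times T^*S^1$, and replace $\Lambda_\tau$ by $(\mathrm{id}_M\times\chi_1\chi_\tau^{-1})(\Lambda_\tau)$. The new isotopy has the same end points. Outside a compact set it is stationary and its Hamiltonian vanishes. So Theorem \ref{thm:inverse} holds with compact supports.

In \eqref{eq:twosided} and in Section \ref{sec:susp}, all Lagrangians now equal the product of $L_0$ with a zero section outside a compact subset of $M$. All the isotopies are stationary there, with zero Hamiltonian. The proofs apply as they stand.
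\end{proof}

\end{document}
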